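\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\Qp{{\mathbb{Q}}_p}
\def\Cp{{\mathbb{C}}_p}
\def\Zp{{\mathbb{Z}}_p}
\def\OO{\mathcal{O}}
\def\CC{\mathcal{C}}
\def\WW{\mathcal{W}}
\def\BB{\mathcal{B}}
\def\HH{\mathcal{H}}
\def\NN{\mathcal{N}}
\def\EE{\mathbf{E}}
\def\TT{\mathbb{T}}
\def\Sp{\mathrm{Sp}}
\def\ord{\mathrm{ord}}
\def\ho{\widehat{\otimes}}
\def\ra{\rightarrow}

\title{A Short Proof of the Properness of the Eigencurve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof that the Coleman-Mazur eigencurve is proper over the weight space, for all primes, tame levels and weights, using $q$-expansions, canonical subgroups and residues on annuli.
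\end{abstract}

\section{Introduction}
Let $\CC$ be the $p$-adic eigencurve of tame level $N$, due to Coleman and Mazur \cite{CM98} for $p>2$, $N=1$ and to Buzzard \cite{Buz07} in general, and let $\pi:\CC\ra\WW$ be its weight map. The points of $\CC$ are the systems of Hecke eigenvalues of overconvergent modular forms with nonzero $U_p$-eigenvalue. Coleman and Mazur asked whether this eigenvalue can tend to zero at the center of a punctured disk of such forms. Following Buzzard and Calegari, one says that $\CC$ is \emph{proper} if it cannot.

Properness was proved for $p=2$, $N=1$ in \cite{BC06}, and at integral weights in \cite{Cal08}. In \cite{DL13}, Diao and Liu treat the part $\CC^\circ$ of $\CC$ cut out by a condition on the residual Galois representation, under a non-Liouville condition $(*)$ on the limiting weight. They remove both restrictions in \cite{DL16}. Their method rests on $p$-adic Hodge theory in families and on the finite slope subspaces of \cite{Liu15}; it has recently been carried over to Hilbert eigenvarieties \cite{Zhu26}. A second proof is due to Ye \cite{Ye20}. For analytic weights, she extends Pilloni's modular sheaves far into the supersingular locus by computing Hodge-Tate maps. For the other weights, she invokes the spectral halo theorem of Ren and Zhao \cite{RZ22}.

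The proof given here needs no Galois representations, no modular sheaves of $p$-adic weight and no slope estimates, and it treats all primes and all limiting weights in the same way. We prove the following statement.

\begin{theorem}\label{main}
Let $L$ be a complete subfield of $\Cp$, let $D=\Sp(L\langle T\rangle)$, and put $D^\ast=D\setminus\{0\}$. Every morphism $f:D^\ast\ra\CC_L$ for which $\pi\circ f$ extends to $D$ has a unique extension $\widetilde f:D\ra\CC_L$, and $\pi\circ\widetilde f$ is the given extension of $\pi\circ f$.
\end{theorem}

Since $\CC^\circ$ is a union of connected components of $\CC$ and $D$ is connected, this contains \cite[Theorem 1.1]{DL13}.

The point is to show that the $U_p$-eigenvalue $\alpha$, which is bounded and so extends to $D$, does not vanish at $0$. We deduce this from a statement about formal power series. Consider the modular form
\[
A(\tau)=\Delta(\tau)^p/\Delta(p\tau)\in 1+pq\ZZ[[q]]
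\]
of weight $w=12(p-1)$ and level $\Gamma_0(p)$. Let $X[0,r]$, for $0<r<1$, be the usual strict neighborhoods of the ordinary component containing $\infty$ in a modular curve $X$ with $\Gamma_0(p)$-structure (see section 2.1).

\begin{prop}\label{key}
Let $F=q+\cdots\in\Cp[[T]][[q]]$ and $\alpha,\sigma\in\Cp[[T]]$, where $\alpha$ is nonzero and $\sigma$ is nonconstant. Suppose that
\begin{enumerate}
\item[(i)] $U_pF=\alpha F$;
\item[(ii)] there are an integer $M\geq1$ and an $r>0$ such that $(FA^{-\sigma})^M=\sum_{i\geq0}g_iT^i$, where every $g_i$ is the $q$-expansion of an analytic function on $X[0,r]_{\Cp}$.
\end{enumerate}
Then $\alpha(0)\neq0$.
\end{prop}

In the application, $F$ is the family of eigenforms and $w\sigma$ is its weight. The idea of the proof is to look at the monodromy of the identity
\[
\sum_{b \bmod p^n}F\Big(\frac{\tau+b}{p^n}\Big)=p^n\alpha^nF(\tau).
\]
After division by $A^\sigma$, the $b$-th term is an algebraic function times $u_b^\sigma$, where $u_b$ is a modular unit. Put $\delta=\sigma-\sigma(0)$. Infinitesimal monodromy around a supersingular annulus multiplies this term by $\delta\lambda(u_b)$, where the integer $\lambda(u_b)$ is the residue of $du_b/u_b$. It also preserves divisibility by $\alpha^n$. Given $c\geq1$, we choose $n$ and the annulus so that one $q$-coefficient of the resulting sum is a nonzero constant times $\delta\alpha^{n-c}$. Hence every power $\alpha^c$ divides $\delta$, and $\alpha$ is a unit. No analytic continuation of $F$ is needed, because the monodromy operator can be constructed as an abstract derivation.

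The closest earlier argument is that of Calegari \cite{Cal08}, who divides the family by a $p$-adic power of a lift of the Hasse invariant and expands it in $T$. We borrow that step. We also borrow from \cite{BC06} the observation that overconvergence over the circle $|T|=1$ passes to the Taylor coefficients, and from \cite{Buz03} the use of the dynamics of $U_p$. The papers \cite{BC06}, \cite{Cal08} and \cite{Ye20} conclude by showing that $U_p$ is injective on forms of the limiting weight which overconverge far enough. We use the variation of the weight instead. Our derivation imitates the operator $d/d\log$ familiar from $p$-adic integration, and its existence comes from a classical lemma of Kolchin and Ostrowski \cite{Kol68}.

\subsection*{Plan of the paper}
Section 2 lists the standard facts that we use about modular curves and the eigencurve. In section 3, we construct the derivation and choose the annulus. Proposition \ref{key} is proved in section 4.1 and Theorem \ref{main} in section 4.2. The appendix gives a direct proof of a known property of the Eisenstein family.

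\subsection*{Notations}
The prime $p$ is arbitrary, $N$ is prime to $p$, and $v_p(p)=1$. Put $\mathbf p=p$ if $p$ is odd and $\mathbf p=4$ if $p=2$. Completed tensor products are over $\Qp$. We fix an isomorphism $\mathbb C\cong\Cp$ in order to describe algebraic maps between modular curves in terms of $\tau$, and $q=e^{2\pi i\tau}$.

We write $U_p$ for the operator $\sum a_mq^m\mapsto\sum a_{pm}q^m$. For a power series $u$ with constant term $1$, the expressions $\log u$ and $u^\sigma=\exp(\sigma\log u)$ are meant formally. The form $A$ vanishes only at the cusp $0$ of $X_0(p)$, and the product formula for $\Delta$ gives
\begin{equation}\label{eq:logA}
\log A=-24p\sum_{m\geq1}\Big(\sum_{d\mid m,\ p\nmid d}d^{-1}\Big)q^m,\qquad\text{hence}\qquad U_p\log A=\log A.
\end{equation}

\section{Families of overconvergent modular forms}
We recall here what we need from the construction of the eigencurve. Details can be found in \cite{Kat73}, \cite{Buz03}, \cite{CM98} and \cite{Buz07}.

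\subsection{The affinoids $X[0,r]$}
Fix a multiple $N'\geq5$ of $N^2$ which is prime to $p$. Let $X$ be the complete modular curve of level $\Gamma_1(N')\cap\Gamma_0(p)$ over $\Qp$, in the model for which $\infty$ is rational. We write its points as $(E,C)$, omitting the tame level structure. The \emph{successors} of $(E,C)$ are its $p$ images $(E/H,E[p]/H)$ under the $U_p$-correspondence, where $H\neq C$ has order $p$.

If $E$ has good reduction and $H\subset E$ is finite, then a N\'eron differential of $E/H$ pulls back to $a$ times one of $E$, and we put $\deg H=v_p(a)$. This degree is additive under composition of isogenies. Buzzard's function $v$ on $X$ is given by $v(E,C)=1-\deg C$; in particular $v(E/H,E[p]/H)=\deg H$. At Tate curves and cusps, $v$ is $0$ if $C=\mu_p$ and $1$ otherwise. For rational $r\in[0,1)$, put $X[0,r]=\{v\leq r\}$ and $B_r=\OO(X[0,r])$. We identify elements of $B_r$ with their $q$-expansions. Note that $A$ has no zero on $X[0,r]$.

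\begin{theorem}[{\cite[Chapter 3]{Kat73}, \cite[\S\S3--4]{Buz03}}]\label{canonical}\leavevmode
\begin{enumerate}
\item[(i)] The function $v$ takes every rational value in $[0,1]$. Each $X[0,r]$ is a geometrically connected affinoid containing $\infty$.
\item[(ii)] If $v(x)\leq p/(p+1)$, then $v=v(x)/p$ at all successors of $x$. If $v(x)>p/(p+1)$, then $v=1-p(1-v(x))$ at one successor, and $v=1-v(x)$ at the others.
\end{enumerate}
\end{theorem}

Part (ii) restates the Katz-Lubin theorem: the subgroups of order $p$ of $E$ either all have degree $1/(p+1)$, or have degrees $1-h,h/p,\dots,h/p$ with $0\leq h<p/(p+1)$. It implies that, for $0<r\leq p/(p+1)$, the operator $U_p$ maps $B_{r/p}$ to $B_r$ and is compact on $B_r$.

\subsection{The Eisenstein family and the eigencurve}
The weight space $\WW$ parameterizes the continuous characters $\kappa$ of $\Zp^\times$. Restriction to $1+\mathbf p\Zp$ projects it onto its identity component $\BB$, an open disk. Define $s\in\OO(\WW)$ by $s(\kappa)=\log\kappa(1+\mathbf p)/\log(1+\mathbf p)$, so that $s=k$ at the weight $x\mapsto x^k$.

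The Eisenstein family $\EE=1+\sum_{m\geq1}e_mq^m\in\OO(\BB)[[q]]$ has the following properties (\cite[\S2.2]{CM98}, \cite[Part II]{Buz07}).
\begin{enumerate}
\item[(E1)] At a positive multiple $k$ of $w$, it specializes to a classical form $\EE_k$ of weight $k$ and level $\Gamma_0(p)$.
\item[(E2)] Over any closed disk $\Sp(R)\subset\BB$, we have $\sup_m|e_m|<1$, and $\EE(q)/\EE(q^p)\in B_r\ho R$ for some $r>0$.
\end{enumerate}

Let $\Sp(R)\subset\WW$ be an affinoid subdomain, and let $R'$ be $R$ or a complete valued field to which $R$ maps continuously. By definition, an \emph{overconvergent form} of tame level $N$ over $R'$ is a series $g\EE\in R'[[q]]$, where $g$ is an overconvergent function on $X_1(N\mathbf p)$ with coefficients in $R'$, on which $(\ZZ/\mathbf p)^\times$ acts by the character prescribed by the weight. The Hecke operators act by the usual formulas, and for $p\nmid d$ the substitution $q\mapsto q^d$ takes tame level $N$ to tame level $Nd$.

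\begin{lemma}\label{eisenstein}
The series $h=\log\EE-(s/w)\log A$ lies in $B_r\ho R$ for some $r>0$.
\end{lemma}

Near the center of $\BB$ this goes back to Coleman \cite[\S B4]{Col97}, and in general it can be read off from the geometric theory of \cite{Pil13}. The appendix deduces it from (E1) and (E2).

\begin{cor}\label{power}
If $F$ is an overconvergent form of tame level $N'$ over $R'$, then $(FA^{-s/w})^M\in B_r\ho R'$ for some $M\geq1$ and $r>0$.
\end{cor}
\begin{proof}
Write $F=g\EE$, so that $(FA^{-s/w})^M=g^M\exp(Mh)$. The function $g^w$ is invariant under $(\ZZ/\mathbf p)^\times$, hence lies in $B_r\ho R'$ for small $r$. Take $M=wp^a$ with $a$ so large that $\exp(Mh)$ converges in $B_r\ho R$.
\end{proof}

We use three facts about $\CC$, where $T_p$ stands for $U_p$ (\cite[Chapter 7]{CM98}, \cite[\S5 and Part II]{Buz07}).
\begin{enumerate}
\item[(C1)] It is admissibly covered by affinoids $\Sp(\TT)$ of the following kind. There are an affinoid $\Sp(R)\subset\WW$ and a finite projective direct summand $P$ of the $R$-module of forms of some fixed radius of overconvergence, stable under all Hecke operators, and $\TT\subset\mathrm{End}_R(P)$ is generated by the diamond operators and the $T_m$ with $(m,N)=1$.
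\item[(C2)] The map $(\pi,U_p^{-1}):\CC\ra\WW\times\mathbb G_m$ is finite, and it lands in the zero locus of the Fredholm determinant of $U_p$.
\item[(C3)] We have $|T_m|\leq1$ on $\CC$.
\end{enumerate}
Some authors add the operators $U_l$, $l\mid N$, to $\TT$, or pass to the reduced curve. The proof below applies to these variants without change.

\section{Logarithms of modular units}
Throughout this section, curves are over $\Cp$.

\subsection{The derivation attached to an annulus}
Let $Y$ be a connected affinoid subdomain of a smooth projective curve, with a point $\infty\in Y$. Let $K$ be the fraction field of $\OO(Y)$, and let $\Omega\supset K$ be the field of formal Laurent series at $\infty$. Fix a nonconstant $t\in K$ and put $\partial=d/dt$. This derivation of $\Omega$ preserves $K$, and its field of constants is $\Cp$. Let $K'\subset\Omega$ be the field generated over $K$ by all $x\in\Omega^\times$ such that $\partial x/x\in K$.

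The following is a form of the Kolchin-Ostrowski theorem \cite{Kol68}. We include the standard proof.

\begin{lemma}\label{KO}
Let $\ell_1,\dots,\ell_m\in\Omega$ satisfy $\partial\ell_i\in K$. If they are $\Cp$-linearly independent modulo $K$, then they are algebraically independent over $K'$.
\end{lemma}
\begin{proof}
We first show that they are $\Cp$-linearly independent modulo $K'$. Adjoining one generator $x$ at a time, it is enough to see that $\ell\in K(x)$ and $\partial\ell\in K$ imply $\ell\in K$. If $x$ is algebraic of degree $d$, then $\ell-\mathrm{Tr}_{K(x)/K}(\ell)/d$ is a constant. If $x$ is transcendental and $\xi$ is a root of unity, then the automorphism $x\mapsto\xi x$ commutes with $\partial$, so it adds a constant to $\ell$. Having finite order, it fixes $\ell$. A rational function of $x$ fixed by all these automorphisms lies in $K$.

Now suppose that $Q=\sum c_\mu z^\mu\in K'[z_1,\dots,z_m]$ is a nonzero relation between the $\ell_i$. Choose it of least degree $d$, with as few terms of degree $d$ as possible, and with one of them monic. Extend $\partial$ to polynomials by $\partial z_i=\partial\ell_i$. Then $\partial Q$ is a relation with fewer terms of degree $d$, so $\partial Q=0$. In degree $d$, this says that the top coefficients of $Q$ are constants. In degree $d-1$, it then says that
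\[
c_\mu+\sum_i(\mu_i+1)c_{\mu+\epsilon_i}\ell_i\in\Cp\qquad\text{for }|\mu|=d-1,
\]
where $\epsilon_i$ is the $i$-th unit vector. For some $\mu$ this is a nontrivial linear relation modulo $K'$, a contradiction.
\end{proof}

Let $Z\subset Y$ be an open annulus with coordinate $z$. For $u\in\OO(Y)^\times$, let $\lambda_Z(u)$ be the residue of $du/u$ on $Z$. On $Z$ we have $u=az^k(1+u')$ with $a\in\Cp^\times$, $k\in\ZZ$ and $|u'|<1$, and then $\lambda_Z(u)=k$. Thus $\lambda_Z$ is a homomorphism to $\ZZ$, and $\lambda_Z(u)=0$ exactly when $|u|$ is constant on $Z$.

\begin{prop}\label{derivation}
There is a $K'$-linear derivation $\NN$ of the abstract field $\Omega$ such that $\NN(\log u)=\lambda_Z(u)$ for all $u\in\OO(Y)^\times$ with $u(\infty)=1$.
\end{prop}
\begin{proof}
Let $\Lambda\subset\Omega$ be the $\Cp$-span of these logarithms. For $\ell\in\Lambda$, the differential $d\ell$ is holomorphic on $Y$, and taking its residue on $Z$ defines a linear form on $\Lambda$. This form vanishes on $\Lambda\cap K$, because such an $\ell$ has no poles and $d\ell$ is therefore exact. By Lemma \ref{KO}, a basis of a complement of $\Lambda\cap K$ in $\Lambda$ is part of a transcendence basis of $\Omega/K'$. In characteristic zero, a $K'$-linear derivation may be prescribed arbitrarily on a transcendence basis. So the linear form extends to such a derivation.
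\end{proof}

\begin{lemma}\label{annulus}
If $u\in\OO(Y)^\times$ and $|u|$ is nonconstant, then $\lambda_Z(u)\neq0$ for some open annulus $Z\subset Y$.
\end{lemma}
\begin{proof}
By the semistable reduction theorem \cite{BL85}, $Y$ has a semistable formal model. The function $|u|$ is constant above the smooth part of each irreducible component of the special fiber. Above each node lies an open annulus, and at its two ends $|u|$ tends to the constants attached to the two branches. The special fiber is connected, so $|u|$ cannot be constant on every one of these annuli.
\end{proof}

\subsection{The choice of the annulus}
Fix $r\in(0,1)$ and an integer $c\geq1$, and put $\rho=1-p^{-c-1}$. The function $v\mapsto\max\{v/p,\,1-p(1-v)\}$ is increasing, and its iterates tend to $0$ on $[0,1)$. By Theorem \ref{canonical}(ii), we may therefore choose $n\geq c$ such that all $n$-fold successors of points of $X[0,\rho]$ lie in $X[0,r]$.

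Let $X_n$ be the connected modular curve of level $\Gamma_1(N')\cap\Gamma(p^n)$. It has maps $\psi$ and $\psi_b$ to $X$, for $b\in\ZZ/p^n$, given by $\tau\mapsto\tau$ and $\tau\mapsto(\tau+b)/p^n$. The points $\psi_b(y)$ are the $n$-fold successors of $\psi(y)$. From now on, $Y$ is the connected component of $\psi^{-1}(X[0,\rho])$ containing the cusp $\infty$, so that $\Omega=\Cp((q^{1/p^n}))$.

Put $\zeta=e^{2\pi i/p^n}$ and $\xi=\zeta^{p^{n-c}}$. For a series $G$ in $q$, write $G_b=G(\zeta^bq^{1/p^n})$. Since $\psi_b(Y)\subset X[0,r]$, we have
\begin{equation}\label{eq:onY}
g_b\in\OO(Y)\ \text{ for all } g\in B_r\ho\Cp,\qquad u_b:=A_b/A\in\OO(Y)^\times,\qquad u_b(\infty)=1.
\end{equation}

\begin{prop}\label{nonzero}
There is an open annulus $Z\subset Y$ such that $\sum_{b\in\ZZ/p^n}\lambda_Z(u_b)\xi^b\neq0$.
\end{prop}
\begin{proof}
For $a\in\ZZ/p^c$, let $\tilde u_a$ be the product of the $u_b$ with $b\equiv a\bmod p^c$. The sum in question is $\sum_a\lambda_Z(\tilde u_a)\xi^a$. Its coefficients are integers, and the minimal polynomial of $\xi$ over $\mathbb Q$ is $\sum_{i=0}^{p-1}z^{ip^{c-1}}$. So the sum can vanish only if $\lambda_Z(\tilde u_a)$ depends only on $a$ modulo $p^{c-1}$. By Lemma \ref{annulus}, and since $\tilde u_a(\infty)=1$, it suffices to find $a\equiv a'\bmod p^{c-1}$ and $y\in Y$ with $|\tilde u_a(y)|\neq|\tilde u_{a'}(y)|$.

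By (\ref{eq:logA}), $\tilde u_a$ is the $p^{n-c}$-th power of $A((\tau+a)/p^c)/A(\tau)$. For $a\equiv a'\bmod p^{c-1}$, the definition of $A$ thus gives
\[
\frac{\tilde u_a}{\tilde u_{a'}}=\left(\frac{\Delta((\tau+a)/p^c)}{\Delta((\tau+a')/p^c)}\right)^{p^{n-c+1}}.
\]
Let $y\in Y$ lie above a point $(E,C)$ of good reduction. The level structure labels the cyclic subgroups of order $p^c$ not containing $C$ as $H_a=\langle(\tau+a)/p^c\rangle$, and $pH_a=pH_{a'}$ exactly when $a\equiv a'\bmod p^{c-1}$. Evaluated at $y$ and a N\'eron differential $\omega$, the form $\Delta((\tau+a)/p^c)$ gives $\Delta(E/H_a,\omega_a)$, where $\omega_a$ pulls back to $\omega$. This has valuation $12\deg H_a$. It remains to find $y$ and $a,a'$ with $pH_a=pH_{a'}$ and $\deg H_a\neq\deg H_{a'}$.

The map $Y\ra X[0,\rho]$ is finite and flat with connected target, hence surjective. Choose $y$ with $v(\psi(y))=\rho$. Since $1-p^{-2}>p/(p+1)$, Theorem \ref{canonical}(ii) shows that $\psi(y)$ has a $(c-1)$-fold successor with $v=1-p^{-2}$. That point has a successor with $v=1-p^{-1}$ and another with $v=p^{-2}$. We obtain two chains of $c$ isogenies which differ only in the last step, where the kernels have degrees $1-p^{-1}\neq p^{-2}$. The kernels of the two composites are the required $H_a$ and $H_{a'}$.
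\end{proof}

\section{Proof of the main result}

\subsection{Proof of Proposition \ref{key}}
Put $\delta=\sigma-\sigma(0)\neq0$ and $c=\ord_T(\delta)+1$. Apply section 3.2 to this $c$ and to the $r$ of hypothesis (ii). Take $Z$ as in Proposition \ref{nonzero} and $\NN$ as in Proposition \ref{derivation}. Acting on coefficients, $\NN$ becomes a $K'[[T]]$-linear derivation of $\Omega[[T]]$.

Let $G=FA^{-\sigma}$, and let $x=q+\cdots$ be its value at $T=0$. By (ii),
\[
x^M=g_0\qquad\text{and}\qquad G=x\Big(1+\sum_{i\geq1}\frac{g_i}{g_0}T^i\Big)^{1/M}.
\]
By (\ref{eq:onY}), all the $(g_i)_b$ lie in $K$. Hence $\partial x_b/x_b\in K$, and $G_b\in K'[[T]]$. The element $u_b^{\sigma(0)}$ also lies in $K'$, since its logarithmic derivative is $\sigma(0)\partial u_b/u_b$. Now
\[
F_bA^{-\sigma}=G_b\cdot u_b^{\sigma(0)}\cdot\exp(\delta\log u_b),
\]
and each $T$-coefficient of the last factor is a polynomial in $\log u_b$, because $\delta(0)=0$. Therefore
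\[
\NN(F_bA^{-\sigma})=\delta\,\lambda_Z(u_b)\,F_bA^{-\sigma}.
\]
By (i), we have $\sum_bF_b=p^nU_p^nF=p^n\alpha^nF$. Multiply this by $A^{-\sigma}$, apply $\NN$, and multiply by $A^\sigma$. The result is
\begin{equation}\label{eq:divisible}
\delta\sum_b\lambda_Z(u_b)F_b\in\alpha^n\,\Omega[[T]].
\end{equation}
The coefficient of $q^{p^{n-c}}$ in $F$ is $\alpha^{n-c}$, again by (i). So the coefficient of $q^{1/p^c}$ on the left of (\ref{eq:divisible}) is
\[
\delta\,\alpha^{n-c}\sum_b\lambda_Z(u_b)\xi^b,
\]
and the last sum is a nonzero constant. Comparing orders in $T$, we get $c\cdot\ord_T(\alpha)\leq\ord_T(\delta)=c-1$. Thus $\ord_T(\alpha)=0$. \qed

\subsection{Proof of Theorem \ref{main}}
Put $S=\OO(D)$. A bounded function $\sum_{i\in\ZZ}c_iT^i$ on $D^\ast$ lies in $S$, since $|c_i|\varepsilon^i$ stays bounded as $\varepsilon\ra0$. By (C3), the functions $a_m=f^\ast T_m$ therefore lie in $S$. Set
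\[
\alpha=a_p,\qquad\sigma=(\pi\circ f)^\ast(s/w)\in S,\qquad F=\sum_{m\geq1,\ (m,N)=1}a_mq^m\in S[[q]].
\]
Then $F=q+\cdots$, we have $U_pF=\alpha F$, and $\alpha$ has no zero on $D^\ast$.

\begin{lemma}\label{family}
If $\alpha$ is nonconstant, then $\sigma$ is nonconstant and $F$ satisfies hypothesis (ii) of Proposition \ref{key}.
\end{lemma}
\begin{proof}
The fibers of $s$ are countable, and by (C2) there are only countably many $U_p$-eigenvalues in each weight. If $\sigma$ were constant, $\alpha$ would take countably many values on the uncountable set $D^\ast(L)$. This is impossible, as its fibers are finite.

Let $\HH$ be the completion of the fraction field of $S$ for the Gauss norm. The Gauss point of the circle $|T|=1$ belongs to some member of any finite affinoid covering. Hence $f$ induces a continuous homomorphism $\TT\ra\HH$ for one of the algebras in (C1), sending $T_m$ to $a_m$ and $s/w$ to $\sigma$. As $P$ is a finite faithful $\TT$-module, the finite dimensional space $P\otimes_R\HH$ has the nonzero quotient $P\otimes_{\TT}\HH$. So it contains an eigenvector with eigenvalues $a_m$. Over a finite extension $\HH'$ of $\HH$, we may take this form $F'$ to be an eigenvector of the $U_l$, $l\mid N$, as well. Its constant term vanishes because $\alpha\neq1$, so we can normalize it to be $q+\cdots$. With $\mu$ the M\"obius function,
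\[
F=\sum_{d\mid N}\mu(d)\,(U_dF')(q^d).
\]
Thus $F$ is an overconvergent form of tame level $N'$ over $\HH'$. By Corollary \ref{power}, for some $M$ and $r>0$, the series $(FA^{-\sigma})^M\in S[[q]]$ is the $q$-expansion of an element $g\in B_r\ho\HH'$.

The $L$-Banach space $\HH'$ is of countable type, so its closed subspace $S$ is complemented \cite[\S10]{Sch02}. The linear form on $S$ which takes the coefficient of $T^i$ therefore extends to a continuous linear form $\gamma_i:\HH'\ra L$. The functions $g_i=(1\ho\gamma_i)(g)\in B_r\ho L$ have the required $q$-expansions.
\end{proof}

It follows that $\alpha(0)\neq0$. This is clear if $\alpha$ is constant, and otherwise it follows from Lemma \ref{family} and Proposition \ref{key}. Hence $(\pi\circ f,\alpha^{-1})$ extends, uniquely, to a map $D\ra\WW\times\mathbb G_m$. By (C2), the pullback of $\CC$ along this map is $\Sp(S')$ for a finite $S$-algebra $S'$, and $f$ corresponds to an $S$-algebra homomorphism $S'\ra\OO(D^\ast)$. To extend $f$ is to factor this homomorphism through the subring $S$, which can be done in at most one way. The functions in its image are integral over $S$, hence bounded, hence in $S$. This proves the theorem. \qed

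\section*{Appendix: A technical lemma}
We prove Lemma \ref{eisenstein}. Since $\EE$ and $s$ come from $\BB$, we may assume that $\Sp(R)$ is a closed disk in $\BB$ centered at the trivial character. It contains infinitely many positive multiples $k$ of $w$, and an element of $R$ vanishing at all of them is zero.

Suppose that $u\in B_r\ho R$ has constant term $1$, and that the supremum of the norms of its other $q$-coefficients is less than $1$. By the $q$-expansion principle, $|u-1|<1$ on $X[0,0]\times\Sp(R)$. By the maximum principle, the same holds on $X[0,r']\times\Sp(R)$ for some $r'>0$, and so $\log u\in B_{r'}\ho R$. We apply this to $u=\EE(q)/\EE(q^p)$. By (E2) and (\ref{eq:logA}), there is an $r$ with $0<r\leq p/(p+1)$ such that
\[
\phi:=(U_p-1)h=U_p\log\big(\EE(q)/\EE(q^p)\big)\in B_r\ho R.
\]
In the same way, (E1) shows that each specialization $h_k=\log(\EE_k/A^{k/w})$ lies in $B_{r_k}$ for some $r_k>0$. Since $U_p$ improves overconvergence, repeated use of $h_k=U_ph_k-\phi_k$ gives $h_k\in B_r$.

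As $U_p$ is compact on $B_r$, the operator $U_p-1$ has finite dimensional kernel and cokernel \cite{Ser62}. Let $j$ send a series to its first $m$ coefficients, with $m$ so large that $j$ is injective on this kernel. Then
\[
(U_p-1,\,j):B_r\ra B_r\oplus\Qp^m
\]
is injective with finite dimensional cokernel, so it has a continuous linear left inverse $\Psi$. The element $(\Psi\ho1)(\phi,j(h))$ of $B_r\ho R$ specializes to $h_k$ at every $k$ as above. Its $q$-expansion is therefore $h$. \qed

\end{document}
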